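\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dis}[thm]{Discussion}

\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\Sa}{\mathbb S}
\newcommand{\VV}{\mathbb V}\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}\newcommand{\XX}{\mathbb X}
\newcommand{\D}{\boldsymbol\Delta^1_1}
\newcommand{\Sig}{\boldsymbol\Sigma^1_1}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\stem}{stem}
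\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}

\title{The Diagram of Higher $\D$ Regularity Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. We determine all implications between the statements ``every $\D$ set of $\kappa$-reals is $\PP$-measurable'', where $\PP$ is $\kappa$-Cohen, Sacks, Silver, Miller, Laver or Mathias forcing. This solves a problem of Friedman, Khomskii and Kulikov. The statements form a chain, whose shape depends on $\kappa$:
\begin{enumerate}
\item for inaccessible $\kappa$, the Laver and Mathias statements are equivalent;
\item for all other $\kappa$, the Mathias statement is strictly stronger.
\end{enumerate}
All separations come from one iteration with ${<}\kappa$-support, which makes a generic set of reals $\D$ while keeping control over the other $\D$ sets. The separation in (2) uses a Mahlo cardinal above $\kappa$. The others use no additional large cardinals.
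\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A forcing notion whose conditions are trees determines a notion of \emph{measurability}: a set is measurable if every condition can be shrunk until it lies almost inside or almost outside the set. The Baire property and the Ramsey property are the best known examples.

We study these notions on $2^\kappa$ and $\kappa^\kappa$ for uncountable $\kappa=\kappa^{<\kappa}$. Here Borel sets are measurable, but the club filter is a $\Sig$ set without the Baire property \cite{HS}, and there are similar counterexamples for the other forcings \cite{FKK}. So independence appears at the $\D$ level. We write $\D(\PP)$ for ``all $\D$ sets are $\PP$-measurable''.

\subsection*{The diagram for $\D$ sets}

Friedman, Khomskii and Kulikov \cite{FKK} considered Cohen, Sacks, Miller, Laver and Mathias forcing $\CC,\Sa,\MM,\LL,\RR$ and, for inaccessible $\kappa$, Silver forcing $\VV$. They proved several implications between the statements $\D(\PP)$. They also obtained a separation: for inaccessible $\kappa$, $\D(\VV)$ does not imply $\D(\MM)$. They asked for the complete diagram of implications (\cite[Section~5]{FKK}, see also \cite{KLLS}). Later Laguzzi \cite[Proposition~31]{La} proved that $\D(\RR)$ implies $\D(\CC)$.

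\begin{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable.
\begin{enumerate}[(1)]
\item We have
\[\D(\RR)\Rightarrow\D(\LL)\Rightarrow\D(\CC)\Leftrightarrow\D(\MM)\Rightarrow\D(\Sa).\]
If $\kappa$ is inaccessible, then
\[\D(\RR)\Leftrightarrow\D(\LL)\Rightarrow\D(\CC)\Leftrightarrow\D(\MM)\Rightarrow\D(\VV)\Rightarrow\D(\Sa).\]
\item Assume $2^\kappa=\kappa^+$. Let $(\PP,\QQ)$ be $(\Sa,\CC)$ or $(\CC,\LL)$; for inaccessible $\kappa$ we also allow $(\Sa,\VV)$ and $(\VV,\CC)$. Then some $\kappa$-strategically closed $\kappa^+$-c.c.\ forcing forces $\D(\PP)\wedge\neg\D(\QQ)$.
\item Assume that $\kappa$ is not inaccessible and that $\lambda>\kappa$ is Mahlo. Then some $\kappa$-strategically closed $\lambda$-c.c.\ forcing forces $\D(\LL)\wedge\neg\D(\RR)$.
\end{enumerate}
\end{main}

Thus for inaccessible $\kappa$ the second chain in (1) is the complete diagram, and for all other $\kappa$ the first one is. We do not know whether the Mahlo cardinal in (3) can be removed.

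Some ingredients have predecessors. Counterexamples of complexity $\D$ were obtained by forcing in \cite{MS} and \cite{FWZ}. The device of making two $\Sig$ sets intersect whenever an allowed forcing can do so, and shrinking the class of allowed forcings otherwise, comes from Hoffelner's work on separation \cite{Ho1,Ho2}. Reading Cohen reals off club-splitting trees through a partition into stationary sets is a known method \cite{BBFM,La}. We claim no novelty for its consequence \ref{cohen}, or for the separation of $\VV$ from $\CC$.

\subsection*{Overview of the paper}
\begin{itemize}
\item In section~\ref{prelim} we fix notation and state the results we need from \cite{FKK}.
\item In section~\ref{tools} we introduce coding iterations and show that they can be lifted from a small model to the universe.
\item In section~\ref{zfc} we prove part (1).
\item In section~\ref{models} we construct the models for parts (2) and (3).
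\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $\kappa=\kappa^{<\kappa}$ is uncountable, and ``inaccessible'' means strongly inaccessible. A \emph{real} is an element of $\kappa^\kappa$, and a \emph{node} is an element of $\kappa^{<\kappa}$. We fix a bijection $\#:\kappa^{<\kappa}\to\kappa$. Borel sets are generated from the sets $[t]=\{x:t\seq x\}$ by complements and unions of length $\kappa$. The $\Sig$ sets are the projections of closed sets. We reinterpret such sets in other models using their codes. Membership in a Borel set is absolute, and membership in a $\Sig$ set is upwards absolute.

\subsection{Tree Forcings}

Trees have no terminal nodes and are closed under increasing unions of length ${<}\kappa$. We write $[T]$ for the set of cofinal branches of $T$, and $T^{[t]}$ for the set of nodes of $T$ comparable with $t$.

\begin{dfn}
The following forcings are ordered by inclusion. Up to dense subsets they are those of \cite[Example~3.2]{FKK}. The first three consist of subtrees of $2^{<\kappa}$, the others of trees of strictly increasing sequences.
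\begin{enumerate}
\item $\CC$: the trees $(2^{<\kappa})^{[t]}$.
\item $\Sa$: every node has a splitting extension, and increasing unions of fewer than $\kappa$ splitting nodes are splitting.
\item $\VV$, for inaccessible $\kappa$: a club of coordinates is free, and the values at all other coordinates are fixed.
\item $\MM$: as for $\Sa$, but each splitting node has a club of successors. At a limit of splitting nodes, this club is the intersection of the earlier ones.
\item $\LL$: every node extending the stem has a club of successors.
\item $\RR$: the trees $(s,C)$ with stem $s$ in which all further entries are chosen freely from $C$. Here $C$ is a club lying above all entries of $s$.
\end{enumerate}
\end{dfn}

Each of these forcings is closed under intersections of decreasing sequences of length ${<}\kappa$. Moreover $\CC,\VV,\LL,\RR$ are ${<}\kappa$-directed closed.

\begin{dfn}
A set $X$ is \emph{$\PP$-null} if every $T\in\PP$ has an extension $T'$ with $[T']\cap X=\emptyset$. It is \emph{$\PP$-meager} if it is a union of $\kappa$ many $\PP$-null sets. It is \emph{$\PP$-measurable} if every $T\in\PP$ has an extension $T'$ such that $[T']\cap X$ or $[T']\setminus X$ is $\PP$-meager.
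\end{dfn}

\begin{rem}\label{top}
Let $\QQ\in\{\CC,\LL,\RR\}$. Two conditions with a common branch are compatible, and so are two conditions with the same stem. Hence antichains have size at most $\kappa$. Also, $X$ is $\QQ$-meager iff there are maximal antichains $\mathcal A_j$ ($j<\kappa$) such that $X$ is disjoint from the Borel set $\bigcap_{j<\kappa}\bigcup_{T\in\mathcal A_j}[T]$.
\end{rem}

\subsection{Known Results}

\begin{fact}[{\cite[Sections~2--4]{FKK}}]\label{known}
\
\begin{enumerate}[(a)]
\item $\Sig$ statements are absolute for ${<}\kappa$-closed forcing.
\item Borel sets are measurable for each of the six forcings.
\item For inaccessible $\kappa$, every $\VV$-meager set is $\VV$-null.
\item $\D(\CC)\Rightarrow\D(\MM)\Rightarrow\D(\Sa)$. For inaccessible $\kappa$ also $\D(\CC)\Rightarrow\D(\VV)\Rightarrow\D(\Sa)$.
\end{enumerate}
\end{fact}

A forcing is \emph{$\kappa$-strategically closed} if, when two players build a decreasing sequence of conditions, the player who moves at limit stages has a strategy to keep the play going for $\kappa$ steps. Such a forcing adds no sequences of length ${<}\kappa$ and preserves stationary subsets of $\kappa$.

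\section{Tools}\label{tools}

Fix a stationary set $S\seq\kappa$ in the ground model $\mathbf V$. Let $\HH$ be the forcing that adds a function $H:\kappa^{<\kappa}\to2$ by partial functions of size ${<}\kappa$.

\subsection{Coding Iterations}

\begin{dfn}
A real $y$ \emph{has label} $i\in2$ if there is a club $C$ such that $H(y\on\delta)=i$ for all $\delta\in C\cap S$.

The forcing $\EE(y,i)$ consists of the closed bounded sets $e\seq\kappa$ such that $H(y\on\delta)=i$ for every accumulation point $\delta\in S$ of $e$. It is ordered by end-extension.
\end{dfn}

Having label $i$ is a $\Sig$ property. While $S$ is stationary, no real has both labels.

\begin{dfn}
Let $W$ be a transitive model containing $H$ and $S$, and let $A\in W$ be a set of reals. A \emph{coding iteration over} $(W,A)$ is a ${<}\kappa$-support iteration $\langle\II_\beta:\beta\le\alpha\rangle\in W$, together with names for sets $A_\beta$ of \emph{marked} reals. We require that $A_0=A$, that unions are taken at limits, and that each step $\beta$ is forced to be of one of two kinds.
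\begin{enumerate}[(a)]
\item A \emph{closed step}. The iterand is ${<}\kappa$-directed closed. Either $A_{\beta+1}=A_\beta$, or $A_{\beta+1}=A_\beta\cup\{c\}$ for a real $c$ forced not to lie in $W[G_\beta]$.
\item A \emph{labelling step}. The iterand is $\EE(y,i)$, possibly restricted below a condition, where $y\in W[G_\beta]$, and $i=1$ iff $y\in A_\beta$. Here $A_{\beta+1}=A_\beta$.
\end{enumerate}
A \emph{total iteration} is $\HH$ followed by a coding iteration over $(\mathbf V[H],\emptyset)$, viewed as one ${<}\kappa$-support iteration in $\mathbf V$. A \emph{stage} is a pair $(W,A)$ consisting of an extension by a total iteration and its set of marked reals.
\end{dfn}

Note that a real can be marked only at the step where it first appears.

\begin{dfn}
A \emph{small model} is an $N\prec H(\chi)$, for large $\chi$, such that $|N|<\kappa$, $\delta_N:=N\cap\kappa\in\kappa$, and $N$ contains the objects under discussion. A filter $g$ on $\II_\alpha\cap N$ is \emph{$N$-generic} if it meets every dense set in $N$. We write $g\on\beta=\{p\on\beta:p\in g\}$ and $g(\beta)=\{p(\beta):p\in g\}$.

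We call $g$ \emph{fair} for $N$ if for every $\beta\in N\cap\alpha$:
\begin{enumerate}
\item $g\on\beta$ is $N$-generic;
\item for each $\xi<\delta_N$ there is $p\in g$ such that $p\on\beta$ forces ``if $\beta$ is a labelling step, then $\max p(\beta)\ge\xi$''.
\end{enumerate}
\end{dfn}

Generic filters are fair. The support of a condition in $N$ is a subset of $N$. If $g$ is fair and $\beta\in N\cap\alpha$, then $g\on\beta$ decides the kind of step $\beta$. For a labelling step $\EE(y,i)$ it also determines values $s_\beta$ for $y\on\delta_N$ and $i_\beta$ for $i$.

\begin{lem}\label{step}
Let $g$ be fair for $N$, let $\beta\in N\cap\alpha$, and let $q$ be a lower bound of $g\on\beta$. Suppose that $g\on\beta$ makes $\beta$ a closed step, or that $\delta_N\notin S$, or that $q$ forces $H(s_\beta)=i_\beta$. Then $q$ forces that $g(\beta)$ has a lower bound.
\end{lem}

\begin{proof}
The set $g(\beta)$ is forced to be directed and of size ${<}\kappa$. This settles closed steps. For a labelling step, the members of $g(\beta)$ are forced to be bounded subsets of $\delta_N$ whose union is cofinal in $\delta_N$. By our assumption, adding $\delta_N$ to the union gives a condition.
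\end{proof}

\begin{cor}\label{bounds}
Let $g$ be fair for $N$.
\begin{enumerate}[(a)]
\item In a total iteration, $g$ has a lower bound.
\item In a coding iteration, if $\delta_N\notin S$, then every lower bound of $g(0)$ is the first coordinate of a lower bound of $g$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $\beta<\beta'$ be labelling steps in $N$ with $i_\beta\ne i_{\beta'}$. A member of $g\on\beta'$ forces that the two reals being labelled are different. By genericity they differ below $\delta_N$, so $s_\beta\ne s_{\beta'}$. All nodes in the domain of $\bigcup g(0)$ have length ${<}\delta_N$. Hence
\[h_g=\bigcup g(0)\cup\{(s_\beta,i_\beta):\beta\in N\text{ a labelling step}\}\]
is a condition in $\HH$. Starting with $h_g$, use \ref{step} recursively to define a lower bound with support $N\cap\alpha$. The same recursion proves (b).
\end{proof}

\begin{thm}\label{closure}
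Every total iteration $\II_\alpha$ is $\kappa$-strategically closed. If all iterands are forced to have size at most $\kappa$, then it satisfies the $\kappa^+$-c.c.
\end{thm}

\begin{proof}
We use induction on $\alpha$. Call $p$ \emph{$N$-fair} if for every $\beta\in N\cap\alpha$ the condition $p\on\beta$ lies in all dense open subsets of $\II_\beta$ that belong to $N$, and forces ``if $\beta$ is a labelling step, then $\max p(\beta)\ge\delta_N$''.

\underline{Why are the $N$-fair conditions dense?} If $\alpha$ is a successor or $\cf(\alpha)\ge\kappa$, there is $\beta^*<\alpha$ with $N\cap\alpha\seq\beta^*+1$. The induction hypothesis for $\II_{\beta^*}$ gives the first requirement. The second is met by adding one point at each labelling step in $N$.

Otherwise let $\langle\alpha_j:j\le\theta\rangle$ be increasing and continuous, with $\theta=\cf(\alpha)<\kappa$ and $\alpha_\theta=\alpha$. Given $p=p_0$, we build a continuous increasing chain of small models $N_j$ and decreasing conditions $p_j\in N_{j+1}$ such that:
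\begin{itemize}
\item $N_0$ contains $N$ and the sequence of the $\alpha_j$;
\item $p_j$ agrees with $p$ from $\alpha_j$ on;
\item $p_{j+1}\on\alpha_{j+1}$ lies in all dense open subsets of $\II_{\alpha_{j+1}}$ that belong to $N_j$.
\end{itemize}
Successor steps are possible by the induction hypothesis. At a limit $i\le\theta$, the conditions $p_j\on\alpha_i$ ($j<i$) generate a filter on $\II_{\alpha_i}\cap N_i$ that is fair for $N_i$. So \ref{bounds}(a) provides $p_i$. The condition $p_\theta$ is $N$-fair.

\underline{The strategy.} Maintain a continuous increasing chain of small models containing the moves made so far. Answer each move by a condition that is fair for the current model. At a limit stage the moves generate a filter that is fair for the union of the models, so \ref{bounds}(a) applies.

\underline{The chain condition.} We may assume that the domain of each iterand is a subset of $\kappa$. Let $p_\xi$ ($\xi<\kappa^+$) be conditions. Using an $\omega$-chain of models and strategic closure, find small models $N_\xi$ and $N_\xi$-generic filters $g_\xi\ni p_\xi$. For $\beta\in N_\xi\cap\alpha$, the filter $g_\xi\on\beta$ determines $g_\xi(\beta)$ as an element of $[\kappa]^{<\kappa}$.

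By $\kappa^{<\kappa}=\kappa$ and the $\Delta$-system lemma there are $\xi\ne\zeta$ such that $h_{g_\xi}=h_{g_\zeta}$ and these elements agree for all $\beta\in N_\xi\cap N_\zeta\cap\alpha$. The recursion in \ref{bounds} now gives a common lower bound of $g_\xi$ and $g_\zeta$.
\end{proof}

\begin{rem}\label{tails}
By \ref{closure}, total iterations add no sequences of length ${<}\kappa$. So the usual factor lemma applies: a tail of a total iteration is equivalent to a coding iteration over the corresponding stage, and a total iteration followed by a coding iteration is equivalent to a total iteration. In particular, coding iterations over stages add no sequences of length ${<}\kappa$.

The restriction of a coding iteration below a condition $p$ is equivalent to a coding iteration, obtained by restricting step $\beta$ below $p(\beta)$.
\end{rem}

\subsection{Lifting an Iteration}

\begin{lem}\label{lift}
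Let $(W,A)$ be a stage. Let $M\in W$ be a transitive model of a large finite fragment of ZFC, closed under ${<}\kappa$-sequences and containing $H$, $S$ and $A\cap M$. Suppose that $M$ satisfies ``$\II_\alpha$ is a coding iteration over $(M,A\cap M)$''.

Then there is a coding iteration $\II^*_\alpha$ over $(W,A)$, with the same iterands and the same newly marked reals, in which $\II_\alpha$ is dense.
\end{lem}

\begin{proof}
We define $\II^*_\beta$ and prove density by induction on $\beta\le\alpha$. We use the following standard fact. If a forcing lies in a submodel, and a name in the submodel is forced over the larger model to equal a real $z$ of the larger model, then $z$ lies in the submodel. Indeed, $z$ can be read off the forcing relation.

\underline{Successor steps.} Let $G$ be $\II_\beta$-generic over $W$. By \ref{tails}, $M[G]$ is closed under ${<}\kappa$-sequences in $W[G]$. So a ${<}\kappa$-directed closed forcing of $M[G]$ keeps this property in $W[G]$. By the fact above, a real that it marks is new over $W[G]$.

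The same fact shows that every real in $M[G]\cap W$ lies in $M$. So the two models agree on which reals of $M[G]$ are marked, and a labelling step of $M[G]$ is a labelling step of $W[G]$. Thus step $\beta$ of $\II$ can serve as step $\beta$ of $\II^*$. For density, strengthen $p\on\beta$ until it forces $p(\beta)$ to equal a name from $M$.

\underline{Limit steps.} Let $p\in\II^*_\beta$, and let $G\ni p$ be generic over $W$. In $W[G]$, close under witnesses to find a small $N\prec H(\chi)^W$ containing $p$, $M$ and both iterations, such that $g=G\cap N$ is $N$-generic. By \ref{tails}, $N$ and $g$ lie in $W$. Hence
\[g'=\bigcup_{\xi\in N\cap\beta}(g\on\xi)\cap\II_\xi\]
lies in $M$. By the induction hypothesis, each member of $g\on\xi$ has an extension in $g'\cap\II_\xi$.

If $\xi\in N\cap\beta$ is a labelling step, then $\delta_N$ is an accumulation point of the club added there. So $\delta_N\notin S$ or $H(s_\xi)=i_\xi$. Working in $M$, define $q\in\II_\beta$ with support $N\cap\beta$ by letting $q(\xi)$ name a lower bound of $g'(\xi)$, if one exists. By \ref{step} and induction on $\xi$, the condition $q\on\xi$ is a lower bound of $g\on\xi$ and forces that $q(\xi)$ is a lower bound of $g(\xi)$. Thus $q\le p$.
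\end{proof}

\section{ZFC-Results}\label{zfc}

\subsection{Transferring Measurability}

The next lemma is a form of the Banach--Mazur argument for games of length $\kappa$; compare \cite{Sc}.

\begin{lem}\label{transfer}
Let $\PP\in\{\MM,\LL,\RR\}$ and $\QQ\in\{\CC,\LL,\RR\}$. Suppose that for each $q^*\in\QQ$ we have:
\begin{itemize}
\item a $\seq$-monotone function $f$ from increasing nodes to nodes;
\item a nonempty set $Z$ of pairs $(p,q)\in\PP\times\QQ$ with $q\le q^*$ and $f(\stem p)=\stem q$, ordered coordinatewise;
\item a relation $\prec$ on $Z$ such that $z'\prec z$ implies $z'\le z$ with both stems strictly longer, and $z''\prec z'\le z$ implies $z''\prec z$.
\end{itemize}
Suppose further:
\begin{enumerate}[(A)]
\item If $(p,q)\in Z$ and $p'\le p$, then there is $(p'',q'')\prec(p,q)$ with $p''\le p'$.
\item If $\langle(p_i,q_i):i<\eta\rangle$ is $\prec$-decreasing, $0<\eta<\kappa$, and $q'\le q_i$ for all $i$, then there is $(p'',q'')\in Z$ below all $(p_i,q_i)$ with $q''\le q'$.
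\end{enumerate}
Then $\D(\PP)\Rightarrow\D(\QQ)$.
\end{lem}

\begin{proof}
Let $B$ be $\D$ and let $q^*\in\QQ$. Put $\varphi(x)=\bigcup_{\xi<\kappa}f(x\on\xi)$ whenever this has length $\kappa$. The function $\varphi$ is continuous on a Borel set, so $\varphi^{-1}[B]$ is $\D$. By $\D(\PP)$ and (A), there are $(p_0,q_0)\in Z$ and $\PP$-null sets $X_i$ ($0<i<\kappa$) such that $Y=[p_0]\setminus\bigcup_iX_i$ is contained in $\varphi^{-1}[B]$ or disjoint from it.

Let $Z_0=\{(p_0,q_0)\}$. For $0<i<\kappa$ we choose $Z_i\seq Z$ such that:
\begin{enumerate}
\item the second coordinates of its members list, without repetition, a maximal antichain below $q_0$;
\item each member is $\prec$-below a member of $Z_j$, for every $j<i$;
\item $[p]\cap X_i=\emptyset$ for all $(p,q)\in Z_i$.
\end{enumerate}
To see that this is possible, take any $q'\le q_0$. By closure we may assume that for each $j<i$ it lies below the second coordinate of a member of $Z_j$. These members form a $\prec$-decreasing sequence. Applying (B) and then (A) gives a pair satisfying 2 and 3 whose second coordinate is below $q'$. So any maximal family of such pairs with incompatible second coordinates serves as $Z_i$.

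By \ref{top}, for every $y\in[q_0]$ outside a $\QQ$-meager set there are unique $(p_i,q_i)\in Z_i$ with $y\in[q_i]$, and they form a $\prec$-decreasing sequence. Then $x=\bigcup_i\stem p_i$ lies in $Y$, and $\varphi(x)=y$. So $[q_0]$ is almost contained in $B$ or almost disjoint from it.
\end{proof}

Unless stated otherwise, $z'\prec z$ means just that $z'\le z$ and both stems are strictly longer.

\subsection{The Implications}

\begin{lem}\label{cohen}
Each of $\D(\MM)$ and $\D(\LL)$ implies $\D(\CC)$.
\end{lem}

\begin{proof}
Partition $\kappa$ into stationary sets $S_u$ ($u\in2^{<\kappa}$). Let $f(\emptyset)=\stem q^*$, let $f(t\cat\gamma)=f(t)\cat u$ for $\gamma\in S_u$, and take unions at limits. Let $Z$ consist of all pairs with $f(\stem p)=\stem q$.

Clause (A) is clear. In (B), the node $t=\bigcup_i\stem p_i$ has a club of successors in $\bigcap_ip_i$. Write $\stem q'=f(t)\cat u$ and restrict $\bigcap_ip_i$ to a successor $t\cat\gamma$ with $\gamma\in S_u$.
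\end{proof}

\begin{thm}\label{RL}
$\D(\RR)\Rightarrow\D(\LL)$.
\end{thm}

\begin{proof}
Call $\gamma$ \emph{large for} a node $v$ if it exceeds $\#v$ and all entries of $v$. Let $L(u,C)$ be the Laver tree with stem $u$ in which the successors of each $v\supseteq u$ are the elements of the club $C$ that are large for $v$. By diagonal intersection, every Laver tree with stem $u$ contains some $L(u,C)$.

Let $f(\emptyset)=\stem q^*$. Let $f(t\cat\gamma)=f(t)\cat\gamma$ if $\gamma$ is large for $f(t)$, and $f(t\cat\gamma)=f(t)$ otherwise. Take unions at limits. Let $Z$ consist of the pairs $((s,C),L(f(s),C))$ whose second coordinate is below $q^*$.

If $(s',C')\le(s,C)$, then $L(f(s'),C')\le L(f(s),C)$. Appending a sufficiently large point lengthens both stems. This gives (A).

For (B), let $p_i=(s_i,C_i)$, $s=\bigcup_is_i$ and $C=\bigcap_iC_i$. Then $\stem q'=f(s)\cat w$, where each entry of $w$ lies in $C$ and is large for the node preceding it. Hence $f(s\cat w)=\stem q'$. Choose a club $C'\seq C$ above the entries of $s\cat w$ with $L(\stem q',C')\le q'$, and take the pair determined by $(s\cat w,C')$.
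\end{proof}

\begin{thm}\label{LR}
If $\kappa$ is inaccessible, then $\D(\LL)\Rightarrow\D(\RR)$.
\end{thm}

\begin{proof}
Let $L'(u,C)$ be the Laver tree with stem $u$ in which the successors of each $v\supseteq u$ are the $\gamma\in C$ with $\gamma>\sup v$. Fewer than $\kappa$ increasing nodes have a given supremum. So by diagonal intersection these trees are dense in $\LL$.

Partition $\{\gamma<\kappa:\cf(\gamma)=\omega\}$ into stationary sets $S_a$, indexed by the bounded sets $a\seq\kappa$. Let $q^*=(s^*,C^*)$. An index $j$ is a \emph{stop} of an increasing node $t$ if $j=i+1$, $\cf(t(i))=\omega_1$ and $\cf(t(j))=\omega$. The \emph{output} at such a stop is
\[a\cap C^*\cap\overline{\ran t}\cap[\beta,t(j)),\]
where $t(j)\in S_a$, the bar denotes closure, and $\beta=\sup\{t(j')+1:j'<j\text{ a stop}\}$. Let $f(t)$ be $s^*$ followed by the increasing enumeration of all outputs. This function is monotone.

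Let $Z$ consist of the pairs $(L'(u,C),(f(u),C))$ such that $u$ ends at a stop, $C\seq C^*$ lies above $u$, and all nonaccumulation points of $C$ have cofinality $\omega$. Every club has a subclub with the last property. For $\prec$ we additionally require that the new club be contained in $\acc(C)$, where $C$ is the old one.

\underline{Clause (A).} If $u'\in L'(u,C)$ extends $u$, then all new outputs lie in $C$, because $C$ is closed. Given $p'$, extend its stem by points $\gamma_0<\gamma_1$ with $\cf(\gamma_0)=\omega_1$ and $\gamma_1\in S_{\{\gamma_0\}}$. This creates a stop with nonempty output. Then pass to a subtree $L'(u',C')$ with a sufficiently thin club $C'$.

\underline{Clause (B).} Let $p_i=L'(u_i,C_i)$, $u=\bigcup_iu_i$ and $C=\bigcap_iC_i$. We claim that all nonaccumulation points of $C$ above $\sup u$ have the same cofinality. This is clear if $\eta$ is a successor. If $\eta$ is a limit, such a point has the form
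\[\min(C\setminus(\xi+1))=\sup_{i<\eta}\min(C_i\setminus(\xi+1)).\]
The sequence on the right is strictly increasing by the choice of $\prec$. So the point has cofinality $\cf(\eta)$.

Write $q'=(f(u)\cat w,C')$, so that $\ran w\seq C$. Choose $\zeta$ above $\sup u$ and $\sup w$. Let $v$ enumerate the nonaccumulation points of $C$ in $(\sup u,\zeta)$. Then $u\cat v\in L'(u,C)$, and the closure of its range contains $C\cap\zeta$.

The node $u\cat v$ has no new stops. Indeed, the entries of $v$ have equal cofinality, and $u$ either has limit length or ends in a point of cofinality $\omega$. Now append points $\gamma_0<\gamma_1$ of $C$ above $\zeta$, with $\cf(\gamma_0)=\omega_1$ and $\gamma_1\in S_{\ran w}$. The resulting node has exactly one new stop, and its output is $\ran w$. This node and a suitable subclub of $C'$ give the required pair.
\end{proof}

Part (1) of the Main Theorem follows from \ref{known}(d), \ref{cohen}, \ref{RL} and \ref{LR}.

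\section{Models}\label{models}

Fix one of the five pairs $(\PP,\QQ)$ in parts (2) and (3).

In part (2) we put $\lambda=\kappa^+$ and $S=\kappa$.

In part (3), $\lambda$ is the given Mahlo cardinal. Let $\theta<\kappa$ be the least cardinal such that $\nu^\theta=\kappa$ for some $\nu<\kappa$, and fix such a $\nu$. Then $|\xi|^{<\theta}<\kappa$ for all $\xi<\kappa$, and $\theta$ is regular because $\nu^\theta=(\nu^{<\theta})^{\cf(\theta)}$. Split $\{\delta<\kappa:\cf(\delta)=\theta\}$ into two stationary sets $S$ and $E$.

\subsection{The Iteration}

\begin{dis}
The set of marked reals will be a $\D$ counterexample to $\QQ$-measurability. To make a $\D$ set $\PP$-measurable, we find a tree whose typical branches can all be forced into the same side of the set. We then promise never to mark a real computed from such a branch. The promise lets us lift the iteration that does this forcing, and so prevents the branch from ending up on the other side.
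\end{dis}

\begin{dfn}
A \emph{promise} at a stage is a code for a Borel set of reals that is $\QQ$-meager in every extension by a coding iteration. A coding iteration \emph{obeys} a family $\mathcal K$ of promises if all reals that it marks are forced to avoid every set in $\mathcal K$.

In part (3) we also require that it mark reals only at \emph{Mathias steps}. A Mathias step forces with
\[\RR_{\mathcal C}=\{(s,C)\in\RR:C\in\mathcal C\}\]
below some condition and marks the generic branch. Here $\mathcal C$ is a family of clubs closed under tails and under intersections of size ${<}\kappa$.

We call an iteration \emph{short} if its length and the sizes of its iterands are below $\lambda$.
\end{dfn}

\begin{rem}\label{obey}
Suppose that in \ref{lift} we have $\mathcal K\in M$ and that $\II_\alpha$ obeys $\mathcal K$ in $M$. Then $\II^*_\alpha$ obeys $\mathcal K$. This is because membership in Borel sets is absolute, and Mathias steps remain Mathias steps by the closure of $M[G]$ under ${<}\kappa$-sequences. If $|M|<\lambda$, then $\II^*_\alpha$ is short.
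\end{rem}

For $T\in\PP$ we define a ${<}\kappa$-directed closed \emph{test forcing} $\XX(T)$, which adds a branch $\dot x$ of $T$. If $\PP=\LL$, it is $\LL$ below $T$. Otherwise it is the set of nodes of $T$, ordered by extension.

\begin{dfn}\label{construction}
We build a total iteration of length $\lambda$ in short blocks. Its stages are $(W_\alpha,A_\alpha)$, and its last stage is $(W^*,A^*)$. Along the way we make promises. The family $\mathcal K_\alpha$ of promises made before $\alpha$ will have size ${<}\lambda$.

Fix a function $F:\lambda\to H(\lambda)$ that takes every value on a stationary set. In part (3), let it take every value on a stationary set of inaccessibles. When a block starts at $\alpha$, we read $F(\alpha)$ as a name for a task and act in $W_\alpha$ as follows.
\begin{enumerate}[(T1)]
\item \emph{A real $y$.} Perform the labelling step for $y$.

\item \emph{A tree $U\in\QQ$, a bit $i$, and, if $\QQ\ne\VV$, a sequence of $\kappa$ maximal antichains of $\QQ$.} Choose $M\prec H(\chi)$ of size ${<}\lambda$ and closed under ${<}\kappa$-sequences, which contains the task and includes $\kappa\cup\mathcal K_\alpha$. Force with $\QQ\cap M$ below $U$. Mark the generic branch iff $i=1$.

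\item \emph{A tree $T\in\PP$ and codes for $\Sig$ sets $B_0,B_1$.} Use the first case that applies.

\underline{Case 1:} Some short coding iteration obeying $\mathcal K_\alpha$ forces $B_0\cap B_1\ne\emptyset$. Force with it.

\underline{Case 2:} There are $i\in2$ and $r\in\XX(T)$ such that $r$ forces
\begin{quote}
``some coding iteration over $(W_\alpha[\dot x],A_\alpha)$ obeys $\mathcal K_\alpha$ and forces $\dot x\in B_i$''.
\end{quote}
Take a rank initial segment of $W_\alpha$ of large cofinality that reflects this statement and enough of ZFC. Choose an elementary submodel of size ${<}\lambda$, closed under ${<}\kappa$-sequences, which contains all parameters and includes $\kappa\cup A_\alpha\cup\mathcal K_\alpha$. Let $M$ be its transitive collapse. Choose $T'\le T$ and make new promises as specified in subsections \ref{sacks}--\ref{laver}. Force trivially.

\underline{Case 3:} Otherwise force with $\XX(T)$ and mark nothing.
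\end{enumerate}
If $F(\alpha)$ is not a task, force with $\Col(\kappa,\kappa+\alpha)$, whose conditions are the functions from ordinals below $\kappa$ into $\kappa+\alpha$.
\end{dfn}

The iteration is $\kappa$-strategically closed by \ref{closure}. It satisfies the $\lambda$-c.c.: in part (2) by \ref{closure}, and in part (3) by the $\Delta$-system lemma, as its proper initial segments have size ${<}\lambda$. We pad blocks with trivial steps so that their lengths are decided in $\mathbf V$. Then blocks start on a club of $\alpha$.

In $W^*$ we have $\lambda=\kappa^+$, and every real appears in some $W_\alpha$. Using nice names, each task of $W^*$ has a name in $H(\lambda)$. So it is treated at stationarily many $\alpha$.

The step (T2) obeys $\mathcal K_\alpha$. To see this, let $K\in\mathcal K_\alpha$. By \ref{top} or \ref{known}(c), genericity puts the new branch into a Borel set that is disjoint from $K$ in $W_\alpha$. By \ref{known}(a) the two sets remain disjoint. Also, for $\QQ=\RR$ a marking step (T2) is a Mathias step. Consequently every tail starting at a block boundary $\alpha$ obeys $\mathcal K_\alpha$.

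\begin{thm}\label{negative}
$W^*\models\neg\D(\QQ)$.
\end{thm}

\begin{proof}
By (T1), marked reals have label $1$ and all other reals have label $0$. The set $S$ is still stationary, so $A^*$ is $\D$.

Suppose that $U\in\QQ$ and that $[U]\cap A^*$ or $[U]\setminus A^*$ is $\QQ$-meager. If $\QQ=\VV$, we may shrink $U$ so that this set is empty. Otherwise choose maximal antichains witnessing meagerness as in \ref{top}. They are maximal in every $W_\alpha$ containing them. The two corresponding tasks (T2) add a marked and an unmarked branch of $U$, each passing through a member of every chosen antichain. This is a contradiction.
\end{proof}

In part (2) we call every $\alpha$ \emph{suitable}. In part (3) we call $\alpha$ suitable if $H(\kappa^+)^{W_\alpha}\prec H(\kappa^+)^{W^*}$. All inaccessibles in some club are suitable. Indeed, if $\alpha$ is inaccessible and all shorter initial segments have size ${<}\alpha$, then the $\alpha$-c.c.\ gives $H(\kappa^+)^{W_\alpha}=\bigcup_{\beta<\alpha}H(\kappa^+)^{W_\beta}$. These unions are elementary in $H(\kappa^+)^{W^*}$ for a club of $\alpha$. So every task is treated at a suitable $\alpha$.

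\begin{thm}\label{positive}
Suppose that whenever Case~2 occurs at a suitable $\alpha$, the following holds in $W^*$:
\begin{itemize}
\item[$(\dagger)$] Every $x\in[T']$ outside a $\PP$-meager set is $\XX(T)$-generic over $M$ below $r$, and $M[x]$ contains no real of $A^*\setminus A_\alpha$.
\end{itemize}
Then $W^*\models\D(\PP)$.
\end{thm}

\begin{proof}
Let $B_0,B_1$ be complementary $\Sig$ sets in $W^*$, and let $T\in\PP$. Choose a suitable $\alpha$ at which this task is treated. Case~1 did not occur, since $B_0\cap B_1=\emptyset$ in $W^*$.

\underline{Why did Case~3 not occur?} Otherwise the branch $x$ added at $\alpha$ lies in some $B_i$, with a witness in some $W_\gamma$. The tail from $\alpha+1$ to $\gamma$ is a coding iteration over $(W_\alpha[x],A_\alpha)$ and obeys $\mathcal K_\alpha$. Restricted below a suitable condition, it forces $x\in B_i$. Some $r\in\XX(T)$ forces that such an iteration exists, so Case~2 would have applied.

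Thus Case~2 occurred, with some $i$, $r$, $M$ and $T'$. Let $x$ be as in $(\dagger)$. It suffices to show $x\in B_i$.

Suppose instead that $x\in B_{1-i}$, with $x$ and a witness in $W_\gamma$ for some $\gamma>\alpha$. The model $M[x]$ is closed under ${<}\kappa$-sequences in $W_\gamma$. By $(\dagger)$ we have $A_\gamma\cap M[x]=A_\alpha$. Since $x$ is generic below $r$, in $M[x]$ there is a coding iteration that obeys $\mathcal K_\alpha$ and forces $x\in B_i$.

By \ref{lift} and \ref{obey}, it lifts to a short coding iteration over $(W_\gamma,A_\gamma)$ that obeys $\mathcal K_\alpha$ and forces $x\in B_0\cap B_1$. Restrict the tail from $\alpha$ to $\gamma$ below a condition forcing that such an iteration exists, and follow it by that iteration. The result is a short coding iteration over $(W_\alpha,A_\alpha)$ that obeys $\mathcal K_\alpha$ and forces $B_0\cap B_1\ne\emptyset$. So Case~1 applied at $\alpha$, a contradiction.
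\end{proof}

It remains to specify $T'$ and the promises, and to verify $(\dagger)$. Note that no real of $A^*\setminus A_\alpha$ lies in $M$, as $M\seq W_\alpha$.

\subsection{The Sacks and Silver Models}\label{sacks}

In this subsection $|M|=\kappa$. Enumerate the dense open subsets of $\XX(T)$ in $M$ as $\langle D_\xi:\xi<\kappa\rangle$, and the names for reals in $M$ as $\langle\dot y_\xi:\xi<\kappa\rangle$.

\begin{lem}\label{Scase}
For the pairs $(\Sa,\CC)$ and $(\Sa,\VV)$ we can ensure $(\dagger)$.
\end{lem}

\begin{proof}
We choose splitting nodes $t_\sigma$ of $T$ for $\sigma\in2^{<\kappa}$. Start with $t_\emptyset\supseteq r$ and take unions at limits. For $\sigma$ of length $\eta$, choose $t_{\sigma\cat j}\supseteq t_\sigma\cat j$ ($j\in2$) such that:
\begin{enumerate}
\item $t_{\sigma\cat j}\in D_\eta$, and it either decides all of $\dot y_\eta$ or forces $\dot y_\eta\notin M$;
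\item whenever $\xi<\eta$ and $t_\sigma\Vdash\dot y_\xi\notin M$, the initial segments of $\dot y_\xi$ decided by $t_{\sigma\cat0}$ and $t_{\sigma\cat1}$ disagree in at least two places.
\end{enumerate}
A node forcing $\dot y_\xi\notin M$ leaves arbitrarily large values of $\dot y_\xi$ undecided. So we can achieve 2 by treating the $\xi<\eta$ one after another, using the closure of $T$.

The nodes $t_\sigma$ generate a Sacks tree $T'$. All its branches, also in $W^*$, are generic over $M$.

Let $\sigma\in2^{\xi+1}$ be such that $t_\sigma\Vdash\dot y_\xi\notin M$. For $\tau\supseteq\sigma$ let $u_\tau$ be the longest initial segment of $\dot y_\xi$ decided by $t_\tau$. Put
\[K_\sigma=\bigcap_{\xi<\eta<\kappa}\ \bigcup\{[u_\tau]:\sigma\seq\tau\in2^\eta\}.\]
For $x\in[T']$, every real of $M[x]\setminus M$ lies in some $K_\sigma$. So it suffices to check that the sets $K_\sigma$ may be used as promises.

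By 2, each element of $K_\sigma$ is the union of the $u_\tau$ along a unique branch of $2^{<\kappa}$. Hence, in every later stage, no two elements of $K_\sigma$ differ in exactly one place. So $K_\sigma$ does not contain all branches of a Silver tree. Nor is it comeager in a basic open subset of $2^\kappa$, since flipping one free coordinate is a homeomorphism of that set. By \ref{known}(b),(c), $K_\sigma$ is $\QQ$-meager.
\end{proof}

\begin{lem}\label{Vcase}
For the pair $(\VV,\CC)$ we can ensure $(\dagger)$.
\end{lem}

\begin{proof}
We build a Silver tree $T'\le T^{[r]}$ in $\kappa$ steps. Each step begins by keeping one free coordinate of $T$ free. At a limit step this is the supremum of the coordinates kept so far. As $\kappa$ is inaccessible, there are fewer than $\kappa$ current nodes. Treating them in turn, we can extend all of them by one common string into any given dense open set.

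At step $\eta$ we do this for $D_\eta$. We also consider the $\eta$-th pair $(\xi,s)\in\kappa\times2^{<\kappa}$. Choose $\ell$ so large that $s$ has more extensions in $2^\ell$ than there are current nodes. Extend the nodes by a common string so that each decides $\dot y_\xi\on\ell$. Some extension $s_\xi\in2^\ell$ of $s$ is not among the decided values.

All branches $x$ of $T'$ are generic over $M$. The value of $\dot y_\xi$ at $x$ lies in $K_\xi=\kappa^\kappa\setminus\bigcup_s[s_\xi]$. The trace of $K_\xi$ on $2^\kappa$ is closed and nowhere dense in every later stage. We use the sets $K_\xi$ as promises.
\end{proof}

\subsection{The Cohen Model}

For a club $C$, let $K_C$ be the complement of the set of strictly increasing reals $y$ for which $\ran y\setminus C$ is bounded. This Borel set is $\LL$-null and $\RR$-null in every later stage. Call a real \emph{fast} over a model if it avoids $K_C$ for all clubs $C$ of that model.

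\begin{lem}\label{Ccase}
For the pair $(\CC,\LL)$ we can ensure $(\dagger)$.
\end{lem}

\begin{proof}
Let $T'=T^{[r]}$, and promise $K_C$ for every club $C\in M$. Since $|M|=\kappa$, comeager many $x\in[T']$ are generic over $M$. It remains to see that $M[x]$ contains no real that is fast over $M$.

Work in $M$, and let $\dot y$ name a strictly increasing real. For each of the $\kappa$ many conditions $t$, the set $Y_t=\{\gamma:t\not\Vdash\gamma\notin\ran\dot y\}$ is unbounded. Choose a club $C$ such that every $Y_t\setminus C$ is unbounded. Then $\dot y\in K_C$ is forced.
\end{proof}

Part (2) of the Main Theorem follows from \ref{negative}, \ref{positive}, \ref{Scase}, \ref{Vcase} and \ref{Ccase}.

\subsection{The Laver Model}\label{laver}

Now $(\PP,\QQ)=(\LL,\RR)$. We let $T'=r$ and again promise $K_C$ for every club $C\in M$. Laver forcing does add fast reals, so we need a further property to distinguish them from the marked reals.

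\begin{dfn}
A strictly increasing real $y$ is \emph{wild} if
\[\{\delta\in\kappa\setminus S:y(\delta+1)<\#(y\on\delta)\}\]
is stationary.
\end{dfn}

\begin{lem}\label{wild}
In $W^*$ every marked real is wild.
\end{lem}

\begin{proof}
Let $c$ be marked at step $\beta$, and let $\beta<\gamma<\lambda$. It suffices to show that $c$ is wild in $W_\gamma$. Work in $W_\beta$, where $E$ is stationary. The tail $\II$ from $\beta$ to $\gamma$ starts with a Mathias step $\RR_{\mathcal C}$ and adds no sequences of length ${<}\kappa$. Let $p\in\II$ force that $\dot D$ is a club.

Choose a small model $N^*\prec H(\chi^*)$ containing $H(\chi)$, closed under ${<}\theta$-sequences, with $\delta:=\delta_{N^*}\in E$. This is possible because $|\xi|^{<\theta}<\kappa$ for all $\xi<\kappa$. Let $\langle\xi_i:i<\theta\rangle$ be cofinal in $\delta$.

We build a continuous $\in$-chain of small models $N_i\prec H(\chi)$ for $i<\theta$, and conditions $p_\sigma\le p$ for $\sigma\in\nu^{<\theta}$, decreasing along branches. All proper initial parts of the construction are chosen in $N^*$. For $\sigma\in\nu^i$ we require:
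\begin{enumerate}
\item $p_\sigma,\xi_i\in N_{i+1}$;
\item the conditions $p_{\sigma\cat j}$ ($j<\nu$) have pairwise incomparable Mathias stems, and each lies in all dense open sets belonging to $N_i$.
\end{enumerate}
At a limit $i<\theta$, each $\sigma\in\nu^i$ determines an $N_i$-generic filter. Since $\cf(\delta_{N_i})<\theta$, we have $\delta_{N_i}\notin S$. So \ref{bounds}(b) provides $p_\sigma$.

Let $N=\bigcup_{i<\theta}N_i$, so that $\delta_N=\delta$. Each $b\in\nu^\theta$ determines an $N$-generic filter $g_b$. The union $s_b$ of its Mathias stems has length $\delta$ and entries below $\delta$. These $\kappa$ many nodes $s_b$ are distinct.

Choose $\gamma_0<\gamma_1$ above $\delta$ in the intersection of all clubs belonging to $N$. Then choose $b$ with $\#s_b>\gamma_1$. The set $g_b(0)$ has a lower bound in $\RR_{\mathcal C}$ with stem $s_b\cat\gamma_0\cat\gamma_1$. By \ref{bounds}(b), it extends to a lower bound of $g_b$. This condition lies below $p$. It forces $\delta\in\dot D\setminus S$ and $\dot c(\delta+1)=\gamma_1<\#(\dot c\on\delta)$.
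\end{proof}

For a limit ordinal $\delta$, a \emph{$\delta$-node} is a node $t$ of length $\delta$ such that $\#(t\on\xi)<\delta$ for all $\xi<\delta$.

\begin{lem}\label{guess}
The following holds in $W^*$, and hence in $W_\alpha$ for every suitable $\alpha$.
\begin{itemize}
\item[$(*)$] For every set $B$ of nodes there is $k:\kappa\to\kappa$ with this property. If a tree $U$ contains a $\delta$-node from $B$ for stationarily many $\delta\notin S$, then for unboundedly many $\delta$ it contains a $\delta$-node $t\in B$ with $\#t=k(\delta)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a collapsing step $\beta$ with $B\in W_\beta$. Let $k$ be the generic function added there, with values ${\ge}\kappa$ replaced by $0$.

Suppose that $U\in W_\gamma$, $\gamma>\beta$, is a counterexample, and that $\xi$ bounds the $\delta$ as in the conclusion. Let $G$ be the generic filter for the tail from $\beta$ to $\gamma$. Let $p\in G$ force that $\dot U$ is a tree for which $\xi$ is such a bound.

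In $W^*$, build a continuous chain of length $\kappa$ of small models $N\prec H(\chi)^{W_\beta}$ containing $p,\dot U,\xi$, such that $G\cap N$ is $N$-generic. For one of them, $\delta=\delta_N\notin S$ and $U$ contains a $\delta$-node $t\in B$. Both $N$ and $g=G\cap N$ lie in $W_\beta$. Each proper initial segment of $t$ lies in $N$, so a member of $g$ forces it into $\dot U$.

Extend the function $\bigcup g(0)$ by the value $\#t$ at $\delta$. By \ref{bounds}(b), this gives a lower bound of $g$. It forces $t\in\dot U$ and $\dot k(\delta)=\#t$, contradicting the choice of $p$.
\end{proof}

The notion of favouring in the next proof is adapted from the rank analysis of Hechler forcing \cite{BD}.

\begin{lem}\label{tame}
Assume $(*)$. Then $\LL$ forces that no real that is fast over the ground model is wild.
\end{lem}

\begin{proof}
Let $\dot y$ name a strictly increasing real, and suppose that $T$ forces it to be fast and wild. Say that an increasing node $t$ of length $\delta$ \emph{favours} $\gamma$ if no Laver tree with stem $t$ forces $\dot y(\delta+1)\ne\gamma$. Let $B$ be the set of nodes that favour some ordinal. For $t\in B$ choose such an ordinal $\gamma_t$. It exceeds the length of $t$.

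Call a node $t$ of length $\delta$ \emph{deciding} if some Laver tree with stem $t$ decides $\dot y\on\delta$. Let $t\notin B$ be deciding. By intersecting fewer than $\kappa$ trees, we get a tree $T_t$ with stem $t$ that forces
\[\dot y(\delta+1)\ge\#(\dot y\on\delta).\]
Let $T^*$ consist of those $v\in T$ that lie in $T_t$ whenever $\stem T\seq t\seq v$ and $T_t$ is defined. Each node is subject to fewer than $\kappa$ restrictions, so $T^*$ is a Laver tree.

Let $G\ni T^*$ be generic, with branch $x$. For $\xi<\kappa$ choose $U_\xi\in G$ deciding $\dot y\on\xi$. For a club of $\delta$, the node $x\on\delta$ is a $\delta$-node and extends the stems of $T$ and of all $U_\xi$, $\xi<\delta$. Such a node is deciding, as witnessed by $\bigcap_{\xi<\delta}U_\xi^{[x\on\delta]}$. If moreover $y(\delta+1)<\#(y\on\delta)$, then $x\on\delta\in B$ by the choice of $T^*$.

Since $\dot y$ is forced to be wild, every $U\le T^*$ therefore contains a $\delta$-node from $B$ for stationarily many $\delta\notin S$.

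Let $k$ be given by $(*)$ for $B$. Let $C$ be the club of all $\eta$ such that $\gamma_t<\eta$ whenever $t\in B$ and $\#t\in k[\eta]$. As $\dot y$ is fast, there are $U\le T^*$ and $\xi$ such that $U$ forces $\ran\dot y\setminus\xi\seq C$.

By $(*)$, there are $\delta>\xi$ and a $\delta$-node $t\in U\cap B$ extending the stem of $U$, with $\#t=k(\delta)$. Since $\delta<\gamma_t$, we have $\gamma_t\notin C$. So $U^{[t]}$ has stem $t$ and forces $\dot y(\delta+1)\ne\gamma_t$. This contradicts the choice of $\gamma_t$.
\end{proof}

\begin{cor}\label{Lcase}
For the pair $(\LL,\RR)$, $(\dagger)$ holds at every suitable $\alpha$.
\end{cor}

\begin{proof}
Every maximal antichain of $\LL$ in $M$ has size at most $\kappa$ and is maximal in $W_\alpha$. By suitability it is maximal in $W^*$. As $|M|=\kappa$ in $W^*$, every $x\in[r]$ outside an $\LL$-meager set passes through a member of each of these antichains. By \ref{top}, such an $x$ is generic over $M$ below $r$.

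Suppose that $c\in M[x]\cap(A^*\setminus A_\alpha)$. By our promises, $c$ is fast over $M$. By \ref{guess} and elementarity, $M$ satisfies $(*)$. So by \ref{tame}, $M[x]$ contains a club witnessing that $c$ is not wild. This contradicts \ref{wild}.
\end{proof}

Part (3) of the Main Theorem follows from \ref{negative}, \ref{positive} and \ref{Lcase}.

\renewcommand{\refname}{}
\section{References}
\begin{thebibliography}{BBFM}

\bibitem[BD]{BD} J.~E. Baumgartner and P.~Dordal. Adjoining dominating functions. \emph{J. Symbolic Logic} 50 (1985), 94--101.

\bibitem[BBFM]{BBFM} J.~Brendle, A.~Brooke-Taylor, S.-D. Friedman and D.~C. Montoya. Cicho\'n's diagram for uncountable cardinals. \emph{Israel J. Math.} 225 (2018), 959--1010.

\bibitem[FKK]{FKK} S.-D. Friedman, Y.~Khomskii and V.~Kulikov. Regularity properties on the generalized reals. \emph{Ann. Pure Appl. Logic} 167 (2016), 408--430. arXiv:1408.5582.

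\bibitem[FWZ]{FWZ} S.-D. Friedman, L.~Wu and L.~Zdomskyy. $\Delta_1$-definability of the non-stationary ideal at successor cardinals. \emph{Fund. Math.} 229 (2015), 231--254.

\bibitem[HS]{HS} A.~Halko and S.~Shelah. On strong measure zero subsets of ${}^\kappa2$. \emph{Fund. Math.} 170 (2001), 219--229.

\bibitem[Ho1]{Ho1} S.~Hoffelner. The consistency of the $\boldsymbol\Sigma^1_3$-separation property. arXiv:1912.11811.

\bibitem[Ho2]{Ho2} S.~Hoffelner. Forcing $\Sig$-separation on $\omega_1^{\omega_1}$. arXiv:2605.21175.

\bibitem[KLLS]{KLLS} Y.~Khomskii, G.~Laguzzi, B.~L\"owe and I.~Sharankou. Questions on generalised Baire spaces. \emph{Math. Log. Quart.} 62 (2016), 439--456.

\bibitem[La]{La} G.~Laguzzi. Uncountable trees and Cohen $\kappa$-reals. \emph{J. Symbolic Logic} 84 (2019). arXiv:2008.04994.

\bibitem[MS]{MS} A.~Mekler and S.~Shelah. The canary tree. \emph{Canad. Math. Bull.} 36 (1993), 209--215.

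\bibitem[Sc]{Sc} P.~Schlicht. Perfect subsets of generalized Baire spaces and long games. \emph{J. Symbolic Logic} 82 (2017), 1317--1355.

\end{thebibliography}
\end{document}
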